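# Stable accelerated expansion from wave maps without a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Einstein equations coupled to a wave map and a perfect fluid $p=(\gamma-1)\rho$, with no potential and no cosmological constant. For $\gamma>2/3$, lasting acceleration of a flat Friedmann universe requires an indefinite target of dimension at least four. We take the target to be four-dimensional de Sitter space of any curvature $K>0$, times an arbitrary complete Riemannian manifold, and let the map wind around the spatial torus. For $2/3<\gamma<2$, every initially expanding Bianchi I solution with matter isotropizes, and its deceleration parameter tends to $-3K$. For $1<\gamma\le4/3$, each of these solutions is nonlinearly stable to the future, without any symmetry assumption. The final state is power-law inflation if $K<1/3$, de Sitter expansion if $K=1/3$, and a big rip if $K>1/3$.

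## 1 Introduction

Accelerated expansion is usually attributed to a cosmological constant or to the potential of a scalar field. A system of several fields has another source of interactions, the metric of the manifold in which the fields take their values. In the absence of a potential such a system is a wave map, and one may ask whether the geometry of its target alone can accelerate the Universe.

Cotsakis, Miritzis and Tzanni [1] examined this question for flat Friedmann models with a perfect fluid and fields depending only on time. For their one- and two-dimensional targets the late attractor is matter dominated, and it does not accelerate when $\gamma>2/3$. They argued that this is typical of Riemannian targets, and left open the construction of indefinite targets that allow a constant positive Hubble rate.

Exact solutions of that kind exist if the fields depend on position. The idea of identifying the fields with coordinates goes back to Omero and Percacci [2] and to Gell-Mann and Zwiebach [3]. Lee, Lee, Moon and Oh [4] used it with a de Sitter target and obtained de Sitter spacetime. They tested this solution against homogeneous, isotropic linear perturbations, without matter. For zero cosmological constant they found a zero eigenvalue and left stability undecided. They also listed spatial variations and the inclusion of matter as open problems. Vasilić [5,6] used the Ricci tensor of a chosen spacetime as the target metric and studied linear stability. The local Cauchy problem for the resulting prescribed Ricci equation is due to DeTurck [7].

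Nonlinear stability of accelerated expansion is known in the presence of a positive cosmological constant or potential [8–10]. To our knowledge it has not been proved for any potential-free wave map model. We prove it here, through two results.

* **Global attraction (Theorem 1).** For every $K>0$, all initially expanding Bianchi I solutions with matter approach one accelerating state, however large their initial anisotropy. The matter dominated attractor of [1] becomes a saddle.
* **Stability without symmetry (Theorem 2).** Each of these solutions is stable under small inhomogeneous perturbations of the metric, the map and the fluid. For $K=1/3$ the Hubble rate tends to a positive limit along each normal world line.

Thus the question of [1] has a positive answer for an open set of unsymmetric data, and the case left undecided in [4] is stable. The exact solutions themselves are instances of the constructions in [4,5] and are not claimed as new. In the stability proof we combine a rough estimate at high order with sharp estimates at low order, an idea taken from work on big bang formation [11].

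The paper is organized as follows. Section 2 gives the field equations and a necessary condition for acceleration. Section 3 introduces the target. Sections 4 and 5 treat homogeneous and inhomogeneous solutions, and Section 6 discusses the results.

## 2 Field equations

Let $\phi:(\mathcal M,g)\to(\mathcal N,h)$ be a map from a four-dimensional spacetime to a semi-Riemannian manifold. The fluid has density $\rho$ and unit velocity $u$. In the units of [1], the equations are

$$R_{\mu\nu}=(\phi^*h)_{\mu\nu}+\gamma\rho\,u_\mu u_\nu+\tfrac{\alpha}{3}\rho\,g_{\mu\nu},\qquad \alpha:=\tfrac32(2-\gamma),\tag{1}$$

$$\Box_g\phi^a+\Gamma^a_{bc}(h)\,g^{\mu\nu}\partial_\mu\phi^b\partial_\nu\phi^c=0,\tag{2}$$

together with the Euler equations

$$\nabla_\mu(\rho^{1/\gamma}u^\mu)=0,\qquad \iota_u\,d\big(\rho^{(\gamma-1)/\gamma}u^\flat\big)=0.\tag{3}$$

If $\rho\equiv0$, we omit (3).

Suppose that $1<\gamma<2$ and $\rho>0$, or that $\rho\equiv0$. In wave coordinates the system is then symmetric hyperbolic. The signature of $h$ plays no role, because the principal part of (2) is scalar. We use the following standard facts [12,13].

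* Smooth constrained data on a compact slice have a locally unique globally hyperbolic development. On compact time intervals it depends continuously on the data in Sobolev norms of high order.
* A smooth solution of a quasilinear symmetric hyperbolic system on $\mathbb T^3$ continues as long as its values stay in a compact subset of the region of hyperbolicity and its gradient stays bounded.

An elementary observation shows where acceleration must be sought.

**Proposition 1.** *Let $g=-dt^2+a^2d\xi^2$ solve (1), with $d\xi^2$ flat, a comoving fluid with $\gamma>2/3$, and any map $\phi$. Suppose that $\dot a>0$ and $\ddot a>0$ on an interval along which $a\to\infty$. Then $\phi^*h$ is Lorentzian for all large $a$. In particular, $h$ is indefinite, $\dim\mathcal N\ge4$, and $\phi$ is not a function of $t$ alone.*

*Proof.* With $H=\dot a/a$, equation (1) gives

$$\phi^*h=-\Big(\frac{3\ddot a}{a}+\frac{3\gamma-2}{2}\rho\Big)dt^2+\Big(\frac{\ddot a}{a}+2H^2-\frac\alpha3\rho\Big)a^2d\xi^2 .$$

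The first bracket is positive. The second is positive for large $a$, because $H^2\ge c\,a^{-2}$ for some $c>0$, while $\rho\propto a^{-3\gamma}$. ∎

## 3 Wave maps into de Sitter space

Fix $K>0$ and put

$$m=\frac1{3K},\qquad \omega=2m+1 .$$

On $\mathcal D_K=\mathbb R\times\mathbb T^3$, with coordinates $(s,\xi^i)$, the metric

$$h_K=-3m\,ds^2+m\omega\,e^{2s}d\xi^2\tag{4}$$

has constant curvature $K$. Our target is

$$\mathcal N=\mathcal D_K\times\mathcal N_0,\qquad h=h_K+h_0,$$

where $(\mathcal N_0,h_0)$ is any complete Riemannian manifold. We write $\phi=(\Phi,\chi)$. The factor $\mathcal N_0$ carries ordinary coupled scalar fields. If it is a point, the target has the least dimension allowed by Proposition 1.

A direct computation shows that

$$g_*=e^{2(m-1)s}\big(-ds^2+e^{2s}d\xi^2\big)\tag{5}$$

has Ricci tensor $h_K$. By the Bianchi identity, $g_*$ solves (1)–(2) with $\Phi=\mathrm{id}$, constant $\chi$ and $\rho=0$. So does every constant multiple of $g_*$. In proper time,

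$$a\propto|t|^{1/(1-3K)}\quad(K\neq\tfrac13),\qquad a\propto e^{Ht}\quad(K=\tfrac13).$$

For $K>1/3$, the time $t$ increases to $0$ through negative values.

There are many unsymmetric data. Consider a slice with induced metric $\bar g$, future normal $n$ and second fundamental form $k=\frac12\mathcal L_n\bar g$, and suppose that $\Phi$ embeds it as a spacelike hypersurface of $\mathcal D_K$. The momentum constraints prescribe $h_K(n\Phi,\partial_i\Phi)$, and the Hamiltonian constraint prescribes $h_K(n\Phi,n\Phi)$. Near data for which $n\Phi$ is transverse to the embedded slice, these equations can be solved algebraically for $n\Phi$. All other data may then be chosen freely.

## 4 Homogeneous solutions

Consider Bianchi I solutions with a comoving fluid,

$$g=-dt^2+\bar g_{ij}(t)\,d\xi^id\xi^j,\qquad \Phi=(s(t),\xi),\qquad \chi=\chi(t).\tag{6}$$

Let $e_a$ be a spatial orthonormal frame, parallel along $\partial_t$. In this frame $k$ and $b_{ab}=h_K(\Phi_*e_a,\Phi_*e_b)$ are symmetric matrices, and $b$ is positive definite. With $H=\frac13\operatorname{tr}k$, the field equations become

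$$\dot k+3Hk=b+\tfrac\alpha3\rho\,\mathbf 1,\qquad \dot b=2\dot s\,b-kb-bk,\qquad \ddot s+3H\dot s=\frac{\operatorname{tr}b}{3m},$$

$$\dot\rho=-3\gamma H\rho,\qquad 9H^2-\operatorname{tr}k^2=-3m\dot s^2+\operatorname{tr}b+|\dot\chi|^2+2\rho .$$

The curve $\chi$ is a reparametrized geodesic with $|\dot\chi|\propto a^{-3}$, where $a^6=\det\bar g$.

For $H>0$ we use the time $\tau=\ln a$ and the expansion-normalized variables (cf. [14])

$$x=\frac{m\dot s}{H},\quad Y=\frac b{H^2},\quad \Sigma=\frac kH-\mathbf 1,\quad \Omega=\frac\rho{3H^2},\quad \Omega_\chi=\frac{|\dot\chi|^2}{6H^2}.$$

Put $y=\frac13\operatorname{tr}Y$ and $P=y+\alpha\Omega$. Then $H'=(P-3)H$, so the deceleration parameter is $q=2-P$. The remaining equations are

$$\begin{aligned}
x'&=y-Px=y(1-x)-\alpha\Omega x,\\
\Sigma'&=Y-y\mathbf 1-P\Sigma,\\
Y'&=2(2+x/m-P)Y-\Sigma Y-Y\Sigma,\\
\Omega'&=2(\alpha-P)\Omega,\qquad \Omega_\chi'=-2P\Omega_\chi,
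\end{aligned}\tag{7}$$

with the constraint

$$1+\frac{x^2}{2m}=\frac y2+\frac{|\Sigma|^2}6+\Omega+\Omega_\chi .\tag{8}$$

Table 1 lists the isotropic equilibria. The boundary $Y=0$ describes maps that depend only on time, as in [1]. The matter point $\mathcal E$ has eigenvalue $3\gamma-2>0$ transverse to this boundary.

**Table 1.** Isotropic equilibria for $2/3<\gamma<2$.

| Label | $(x,y,\Omega,\Omega_\chi)$ | $q$ | Stability | Acceleration |
|---|---|---|---|---|
| $\mathcal S$ | $(x,0,0,1+x^2/2m)$ | $2$ | Unstable | No |
| $\mathcal E$ | $(0,0,1,0)$ | $(3\gamma-2)/2$ | Saddle | No |
| $\mathcal A$ | $(1,2+1/m,0,0)$ | $-3K$ | Attractor | Yes |

The point $\mathcal A$ represents (5).

**Theorem 1.** *Let $K>0$ and $2/3<\gamma<2$. Suppose that a solution of the form (6) initially has $H>0$, and either $\rho>0$ or $\dot s>0$. Then it expands until $a\to\infty$ and converges to $\mathcal A$:*

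$$x\to1,\qquad \Sigma\to0,\qquad Y\to(2+1/m)\mathbf 1,\qquad \Omega,\ \Omega_\chi\to0 .$$

*Moreover, $s\to\infty$ and $\chi$ converges.*

*Proof.* We have $x'>0$ when $x\le0$, and $x'\le0$ when $x\ge1$. Hence $x$ is bounded, and (8) bounds all the other variables. The solution therefore exists for all later $\tau$, with $H>0$. Since (7) is polynomial, the derivatives of the variables are bounded as well.

Let $y_0=(\det Y)^{1/3}$, so that $0<y_0\le y$. From (7),

$$y_0'=2(2+x/m-P)\,y_0,$$

$$\Big(\frac\Omega{y_0}\Big)'=-\Big(3\gamma-2+\frac{2x}m\Big)\frac\Omega{y_0},\qquad
\Big(\frac{\Omega_\chi}{y_0}\Big)'=-\Big(4+\frac{2x}m\Big)\frac{\Omega_\chi}{y_0}.\tag{9}$$

We claim that $x$ becomes positive. Only the case $\rho>0$ needs proof, so suppose that $\rho>0$ and $x\le0$ for all $\tau$. Then $x'\ge y$, and so $\int y\,d\tau<\infty$. Since $\Omega$ is positive and bounded, its equation forces $\int P\,d\tau=\infty$. The inequalities

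$$|x|'\le-P|x|,\qquad |\Sigma|'\le-P|\Sigma|+3y$$

now give $x\to0$ and $\Sigma\to0$. By (9), $\Omega$ and $\Omega_\chi$ tend to zero. Then (8) gives $y\to2$, contradicting the integrability of $y$.

Once positive, $x$ stays positive. By (9), $\Omega$ and $\Omega_\chi$ then decay exponentially. Equations (7) also give

$$\left(\frac{|\Sigma|^2+3y}{y_0}\right)'=-2\Big(2+\frac xm\Big)\frac{|\Sigma|^2}{y_0}\le0 .\tag{10}$$

By (8), $\liminf(|\Sigma|^2+3y)\ge6$. Thus (10) bounds $y_0$, and hence $y$, below by a positive constant. The equation

$$(1-x)'=-y(1-x)+\alpha\Omega x$$

then implies $x\to1$.

Integrating (10) gives $\int|\Sigma|^2d\tau<\infty$. As $\Sigma'$ is bounded, $\Sigma\to0$. As $\Sigma''$ is bounded, also $\Sigma'\to0$, and therefore $Y-y\mathbf 1\to0$. The constraint gives $y\to2+1/m$.

Finally, $s'=x/m\to1/m$. The curve $\chi$ has finite length $\int\sqrt{6\Omega_\chi}\,d\tau$, so it converges. ∎

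## 5 Inhomogeneous solutions

We now remove the symmetry. The quantities $H$ and $q=-1-n(H)/H^2$ refer to the unit normal $n$ of the level sets of the field $s$.

**Theorem 2.** *Let $K>0$, and suppose either that $1<\gamma\le4/3$ and $\rho>0$, or that the fluid is absent. Fix a solution as in Theorem 1 and one of its slices $t=\mathrm{const}$. All smooth constrained data sufficiently close to its data, in a Sobolev norm of sufficiently high order, have a globally hyperbolic development with the following properties.*

1. *The map $\Phi$ sends the future of some Cauchy hypersurface diffeomorphically onto $[s_0,\infty)\times\mathbb T^3$. In these coordinates*
$$g=e^{2(m-1)s+2f_\infty(\xi)}\big(-ds^2+e^{2s}d\xi^2+O(e^{-\delta s})\big),$$
*where $\delta>0$, $f_\infty$ is continuous, and the error is measured in the frame $\partial_s,\ e^{-s}\partial_i$.*
2. *Uniformly in $\xi$, we have $q\to-3K$, $\rho/H^2\to0$ and $k/H\to\mathbf 1$, and $\chi$ converges.*
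3. *If $K\le1/3$, the development is future causally geodesically complete. If $K>1/3$, every future inextendible timelike curve has finite length to the future, and the scalar curvature diverges along it.*
4. *If $K=1/3$, then $H\to e^{-f_\infty(\xi)}$, and the curvature tensor approaches that of constant curvature $e^{-2f_\infty(\xi)}$.*

We first set up the equations and prove a small data result.

### The reduced system

Use $\Phi=(s,\xi)$ as coordinates, and let $D_0=\partial_s$ and $D_i=e^{-s}\partial_i$. Write

$$g=e^{2f}\big[-ds^2+G_{ij}(e^sd\xi^i+\beta^ids)(e^sd\xi^j+\beta^jds)\big].\tag{11}$$

The unit normal is $n=e^{-f}L$, with $L=D_0-\beta^iD_i$. Write the fluid velocity as

$$u=e^{-f}(WL+w^iD_i),\qquad w_i=G_{ij}w^j,\qquad W^2=1+w_iw^i .$$

Choose constants $f_0,\zeta_0$ and set

$$\tilde f=f-(m-1)s-f_0,\qquad \zeta=\ln\rho+3m\gamma s-\zeta_0 .$$

Then

$$e^{2f}\rho=\lambda(s)\,e^{2\tilde f+\zeta},\qquad \lambda(s)=e^{2f_0+\zeta_0-\nu s},\qquad \nu=2+m(3\gamma-2)>2 .$$

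Represent $\chi$ in a chart centred at a point of $\mathcal N_0$. Our unknowns are

$$z=(\tilde f,\,G-\mathbf 1,\,\beta,\,\chi),\qquad \pi_A=D_Az,\qquad Z=(z,\pi,\zeta,w).$$

Without fluid we drop $\zeta,w$ and put $\lambda=0$.

The wave map equation for $\Phi=\mathrm{id}$ says that

$$V^\sigma:=g^{\mu\nu}\big(\Gamma^\sigma_{\mu\nu}(g)-\Gamma^\sigma_{\mu\nu}(h_K)\big)=0 .$$

This is a wave gauge condition. We form the reduced system by replacing $R_{\mu\nu}$ in (1) with $R_{\mu\nu}-\nabla_{(\mu}V_{\nu)}$, and keeping the equations for $\chi$ and the fluid. For a solution of the reduced system, the Bianchi identity gives

$$\Box_gV_\mu+(R_{\mu\sigma}-2(h_K)_{\mu\sigma})V^\sigma=0 .$$

Hence a reduced solution that solves (1)–(3) near $s=s_0$ solves them wherever it exists.

The frame $D_A$ has constant commutators, and $h_K$ has constant components in it. Moreover, $R_{\mu\nu}-\nabla_{(\mu}V_{\nu)}$ is unchanged by constant rescalings of $g$. With $\hat g^{ij}=G^{ij}-\beta^i\beta^j$, the wave equations therefore take the form

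$$\begin{aligned}
D_0z&=\pi_0,\\
D_0\pi_0-2\beta^iD_i\pi_0-\hat g^{ij}D_i\pi_j&=Q_0(Z)+\lambda Q_1(Z),\\
\hat g^{ij}(D_0\pi_j-D_j\pi_0+\pi_j)&=0,
\end{aligned}$$

with smooth $Q_0,Q_1$. These equations preserve the relation $\pi_j=D_jz$.

With $c=(\gamma-1)/\gamma$, the Euler equations can be written as

$$\frac c\gamma u^\mu\partial_\mu\ln\rho+c\nabla_\mu u^\mu=0,\qquad u^\mu\nabla_\mu u_\sigma+c(\delta^\mu_\sigma+u^\mu u_\sigma)\partial_\mu\ln\rho=0 .$$

After contracting the second with $\partial u^\sigma/\partial w^i$, they are symmetric hyperbolic in $(\zeta,w)$. They are invariant under constant rescalings of $g$ and $\rho$. Altogether, on a fixed ball about $Z=0$,

$$B^0(Z)\partial_sZ+e^{-s}B^i(Z)\partial_iZ=B^0(Z)F,\qquad F=F_0(Z)+\lambda(s)F_1(Z).\tag{12}$$

The matrices $B^A$ are symmetric and $B^0$ is positive definite. The functions $B^A,F_0,F_1$ are smooth and depend only on $K$, $\gamma$ and the chart.

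**Proposition 2.** *There are an integer $r$ and numbers $\delta,\theta,\varepsilon_*,C>0$, independent of $s_0\ge0$, $f_0$ and $\zeta_0$, with the following property. Let a smooth solution of (1)–(3) be given in the form (11) near $s=s_0$, with*

$$\|Z(s_0)\|_{H^r}+\lambda(s_0)\le\varepsilon_0\le\varepsilon_* .$$

*Then it extends to all $s\ge s_0$, and there is a continuous function $Z_\infty(\xi)$ such that*

$$\|Z(s)-Z_\infty\|_\infty+e^{-s}\|\partial Z(s)\|_\infty\le C\eta(s),\qquad \eta(s):=\varepsilon_0^\theta e^{-\delta(s-s_0)} .$$

*Here $\partial$ is the spatial coordinate gradient. The components $G-\mathbf 1$, $\beta$ and $\pi$ of $Z_\infty$ vanish.*

*Proof.* We work on an interval starting at $s_0$ on which

$$\|Z\|_\infty+e^{-s}\|\partial Z\|_\infty\le\varepsilon ,\tag{13}$$

and improve this bound. The constants are chosen in the order $\delta$, $r$, $\varepsilon$, $\varepsilon_*$. The number $\delta\in(0,\frac12]$ depends only on $m$ and is fixed in Step 3.

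**Step 1: a rough bound at high order.** Multiply (12) by $(B^0)^{-1}$, apply $\partial^J$ with $|J|=r$, and multiply by $B^0$. This gives

$$B^0\partial_s\partial^JZ+e^{-s}B^i\partial_i\partial^JZ=B^0\big(F_Z\,\partial^JZ+\mathcal R_J\big).$$

The remainder has two parts. One is $\partial^JF-F_Z\partial^JZ$, whose terms contain at least two differentiated factors of $Z$. The other is the commutator with $e^{-s}(B^0)^{-1}B^i\partial_i$. The Gagliardo–Nirenberg and Moser inequalities [13] give

$$\|\mathcal R_J\|_2\le C_r\big(\|Z\|_\infty+e^{-s}\|\partial Z\|_\infty\big)\|\partial^rZ\|_2\le C_r\varepsilon\|\partial^rZ\|_2 .$$

By (12) and (13), the matrices $F_Z$ and $\partial_sB^0+e^{-s}\partial_iB^i$ are bounded independently of $r$. Hence the energy

$$E=\sum_{|J|=r}\int(\partial^JZ)^TB^0\,\partial^JZ\,d\xi$$

satisfies $dE/ds\le(C_0+C_r\varepsilon)E$, with $C_0$ independent of $r$. Taking $C_r\varepsilon\le1$, we obtain

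$$\|\partial^rZ(s)\|_2\le C\varepsilon_0\,e^{C_1(s-s_0)},\qquad C_1=\tfrac12(C_0+1).$$

Fix $r\ge4$ so large that $\theta:=(r-\frac32)^{-1}$ satisfies $\theta C_1\le\frac12$. Since $s_0\ge0$, the interpolation inequality

$$\|\partial Z\|_\infty\le C\|Z\|_\infty^{1-\theta}\|\partial^rZ\|_2^{\theta}$$

gives $e^{-s}\|\partial Z\|_\infty\le C\varepsilon_0^\theta e^{-(s-s_0)/2}$. Together with $\nu>2$, this yields

$$D_iZ=O(\eta),\qquad \pi_i=O(\eta),\qquad e^{2f}\rho=O(\eta).\tag{14}$$

From now on we use the full geometric equations as ordinary differential equations at fixed $\xi$.

**Step 2: the shift.** The rescaled second fundamental form $\kappa^i{}_j=e^fk^i{}_j$ is

$$\kappa^i{}_j=(1+Lf)\delta^i_j+\tfrac12G^{il}\big(LG_{lj}-G_{lp}D_j\beta^p-G_{jp}D_l\beta^p\big).\tag{15}$$

It is a smooth function of $Z$ and equals $m\mathbf 1$ at $Z=0$. Thus $D_i\kappa=O(\eta)$.

The Codazzi equation

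$$\mathrm{Ric}(n,\partial_i)=\bar\nabla_jk^j{}_i-\partial_i\operatorname{tr}k$$

then gives $\mathrm{Ric}(L,D_i)=O(\eta)$. On the other hand, (1) and (14) give $\mathrm{Ric}(L,D_i)=-m\omega\beta^i+O(\eta)$. Hence $\beta=O(\eta)$.

Put $A=G^{-1}$ and $\Pi=e^{2f+4s}\sqrt{\det G}$. The wave map equations for $s$ and $\xi^i$ are exactly

$$Lf=\operatorname{tr}\kappa-\frac\omega3\big(\operatorname{tr}A-\delta_{ij}\beta^i\beta^j\big),\qquad D_0(\Pi\beta^i)+D_j(\Pi\hat g^{ij})=0.\tag{16}$$

The second equation implies $D_0\beta=O(\eta)$.

**Step 3: the metric.** The standard evolution equation for $k$, with lapse $N=e^f$, is

$$N^2R^i{}_j=\mathcal L_L\kappa^i{}_j+(\operatorname{tr}\kappa-Lf)\kappa^i{}_j+N^2\bar R^i{}_j-N\bar\nabla^i\bar\nabla_jN .$$

The last two terms consist of $D_i\pi_j$ and products $\pi_i\pi_j$ with bounded coefficients, so they are $O(\eta)$. By (1), the left side is $m\omega A+O(\eta)$. Using (15), (16) and Step 2, we obtain a closed system up to errors:

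$$\begin{aligned}
D_0\kappa&=m\omega A-\tfrac\omega3(\operatorname{tr}A)\kappa+O(\eta),\\
D_0A&=-2\kappa A+2\big(1+\operatorname{tr}\kappa-\tfrac\omega3\operatorname{tr}A\big)A+O(\eta).
\end{aligned}\tag{17}$$

The point $(\kappa,A)=(m\mathbf 1,\mathbf 1)$ is an equilibrium. Put $X=\kappa-m\mathbf 1$ and $U=A-\mathbf 1$, and denote trace-free parts by a ring. The linearization splits into

$$D_0\begin{pmatrix}\operatorname{tr}X\\ \operatorname{tr}U\end{pmatrix}=\begin{pmatrix}-\omega&0\\4&-2\omega\end{pmatrix}\begin{pmatrix}\operatorname{tr}X\\ \operatorname{tr}U\end{pmatrix},\qquad
D_0\begin{pmatrix}\mathring X\\ \mathring U\end{pmatrix}=\begin{pmatrix}-\omega&m\omega\\-2&0\end{pmatrix}\begin{pmatrix}\mathring X\\ \mathring U\end{pmatrix}.$$

The eigenvalues are $-\omega$, $-2\omega$ and the roots of $\sigma^2+\omega\sigma+2m\omega=0$. All have negative real part, for every $m>0$.

We may therefore fix $\delta\in(0,\frac12]$ and a Euclidean norm on pairs $(X,U)$ that decays at rate at least $3\delta$ under the linear flow. For (17), this norm satisfies

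$$D_0\|(X,U)\|\le-(3\delta-C\varepsilon)\|(X,U)\|+C\eta .$$

Taking $C\varepsilon\le\delta$ gives $X,U=O(\eta)$. Equations (15) and (16) then give $D_0G=O(\eta)$ and $D_0\tilde f=O(\eta)$.

**Step 4: the remaining scalar fields.** Multiply the equation for $\chi$ by $e^{2f}$. By (14) and Step 2, it becomes

$$D_0^2\chi+(\operatorname{tr}\kappa-Lf)D_0\chi=O(|D_0\chi|^2)+O(\eta).$$

Here $\operatorname{tr}\kappa-Lf=\omega+O(\varepsilon)$, with $\omega>1$, and $|D_0\chi|\le\varepsilon$. Hence $D_0\chi=O(\eta)$.

**Step 5: the fluid.** We have $\sqrt{-g}\,u^s=e^{3f+3s}\sqrt{\det G}\,W$. The first equation in (3), together with (14) and Step 3, gives

$$D_0\big(\zeta/\gamma+\ln W\big)=O(\eta).\tag{18}$$

The one-form in the second equation has components

$$\rho^ce^{f+s}w_i\quad\text{along }d\xi^i,\qquad \rho^ce^f(\beta^jw_j-W)\quad\text{along }ds .$$

The spatial part of that equation therefore reads

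$$D_0w_i+\big(c\,D_0\ln\rho+D_0f+1\big)w_i=O(\eta).$$

By (18), the bracket equals $m(4-3\gamma)-(\gamma-1)D_0\ln W+O(\eta)$. Thus $v_i=W^{1-\gamma}w_i$ satisfies

$$D_0v_i=-m(4-3\gamma)v_i+O(\eta).\tag{19}$$

Since $\gamma\le4/3$, we get $|v|\le C\varepsilon_0^\theta$. For small values, $w$ is a smooth function of $(v,G)$ that vanishes at $v=0$. Hence $|w|\le C\varepsilon_0^\theta$, and (18) gives $|\zeta|\le C\varepsilon_0^\theta$.

**Step 6: conclusion.** Integrating the bounds for $D_0\tilde f$ and $D_0\chi$, and collecting the other estimates, we find

$$\|Z\|_\infty+e^{-s}\|\partial Z\|_\infty\le C\varepsilon_0^\theta .$$

For small $\varepsilon_*$ this is at most $\varepsilon/2$, which improves (13). The continuation criterion gives global existence.

The same estimates show that $\tilde f$, $\chi$ and $\zeta/\gamma+\ln W$ converge with error $O(\eta)$. By (19), so does $v$, after decreasing $\delta$ below $m(4-3\gamma)$ if $\gamma<4/3$. This proves the convergence of $Z$. ∎

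### Proof of Theorem 2

Along the homogeneous solution, $\dot s>0$ at late times, so the solution can be put in the form (11). It has $\beta=w=0$ and $e^f=m/(xH)$. The eigenvalues of $A$ are those of $mY/(\omega x^2)$, and $\kappa$ is represented by $(m/x)(\mathbf 1+\Sigma)$ in the orthonormal frame. Also,

$$e^{2f}\rho=\frac{3m^2\Omega}{x^2},\qquad |D_0\chi|^2=\frac{6m^2\Omega_\chi}{x^2}.$$

Centre the chart at $\lim\chi$, and choose $f_0,\zeta_0$ so that $\tilde f=\zeta=0$ at $s_0$. Theorem 1, with (15) and (16), shows that

$$\|Z(s_0)\|_{H^r}+\lambda(s_0)\to0\qquad\text{as }s_0\to\infty .$$

Fix $s_0\ge0$ for which this quantity is below $\varepsilon_*/2$.

By Cauchy stability, sufficiently close data have a development that is $C^{r+2}$-close to the homogeneous solution on a compact time interval extending beyond $s_0$. Its map $\Phi$ is then a diffeomorphism near the spacelike Cauchy hypersurface $\{s=s_0\}$, and Proposition 2 applies. This proves assertion 1, with $f_\infty=f_0+\lim\tilde f$.

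By (12), $\partial_sZ\to F_0(Z_\infty)$ uniformly. The limit must vanish, because $Z$ converges. Hence all second frame derivatives of $z$ tend to zero. Since $H=\frac13e^{-f}\operatorname{tr}\kappa$,

$$q=-1-\frac3{\operatorname{tr}\kappa}\big(L\ln\operatorname{tr}\kappa-Lf\big)\longrightarrow-1+\frac{m-1}m=-3K .$$

The rest of assertion 2 follows from Proposition 2 and (14). Furthermore, the components of $e^{-2f}R_{ABCD}$ converge to the corresponding constants for $g_*$. For $m=1$ this gives assertion 4.

For assertion 3, note that $s\to\infty$ on every future inextendible causal curve. Let a causal geodesic have affine parameter $\sigma$ and tangent $\epsilon n+T$, with $T\perp n$ and $|T|\le\epsilon$. Then

$$\frac{d\epsilon}{d\sigma}=-k(T,T)-\epsilon\,T(f),\qquad \frac{ds}{d\sigma}=\epsilon e^{-f}.$$

Since $k$ is positive definite and $D_if=O(\eta)$, we have $d\ln\epsilon/ds\le C\eta$. Thus $\epsilon$ is bounded above. The affine length is at least a constant multiple of $\int^\infty e^{(m-1)s}ds$, which is infinite when $m\ge1$.

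When $m<1$, the proper time along any timelike curve is at most $\int^\infty\sup_\xi e^f\,ds<\infty$. Taking the trace of (1) gives

$$R=e^{-2f}\big(6m(m+1)+o(1)\big)\to\infty .$$

This completes the proof. ∎

The function $f_\infty$ cannot in general be replaced by a constant.

**Proposition 3.** *There are data arbitrarily close to those of $g_*$ for which $f_\infty$ is not constant.*

*Proof.* Take $\rho=0$ and $\chi$ constant. Fix two disjoint balls in $\mathbb T^3$, and choose $s_0\ge0$ so that $2e^{-s_0}$ is smaller than their radii. Let $f_1$ be a small smooth function that takes distinct constant values $c_1,c_2$ on the two balls. Prescribe

$$\Phi=(s_0,\xi),\qquad \bar g=e^{2f_1+2ms_0}d\xi^2,\qquad k=m\,e^{-f_1-(m-1)s_0}\,\bar g,$$

and solve the constraints for $n\Phi$ as in Section 3. By (15) and (16), these data determine $Z(s_0)$ locally, and Proposition 2 applies when $f_1$ is small.

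On the $j$-th ball the data coincide with those of $e^{2c_j}g_*$. Causal curves satisfy $|d\xi/ds|\le2e^{-s}$, so the line of constant $\xi$ through the centre stays in the domain of dependence of that ball. By uniqueness, $f_\infty=c_j$ at its centre. ∎

## 6 Discussion

The absence of acceleration found in [1] reflects the restriction to low-dimensional or Riemannian targets and to maps depending only on time. Proposition 1 shows that these restrictions must all be dropped. Once they are, a target of the least possible dimension suffices. It leads every expanding solution of the form (6) with matter to acceleration, and this behaviour survives small perturbations without symmetry. Any additional Riemannian fields become negligible at late times.

The final effective equation of state is set by the curvature of the target,

$$w_{\mathrm{eff}}=\frac{2q-1}3\longrightarrow-\frac13-2K .$$

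Acceleration occurs for every $K>0$, while a finite, positive limiting Hubble rate occurs at $K=1/3$. At that value the zero eigenvalue found in [4] corresponds to the scaling symmetry $g\mapsto e^{2c}g$ of the fluid-free equations. In the inhomogeneous problem this constant becomes the function $f_\infty$. Each late observer sees de Sitter space, with effective cosmological constant $3e^{-2f_\infty(\xi)}$. By Proposition 3, different observers can measure different values, in contrast to solutions with a true cosmological constant.

The results have two limitations. First, the target has a direction of negative kinetic energy, as Proposition 1 requires, and we make no claim about quantum stability. Second, dust and fluids with $\gamma>4/3$ are covered only by Theorem 1. For dust, the Euler equations are not symmetric hyperbolic in the form used here; see [15] for a method that handles this with a cosmological constant. For $\gamma>4/3$, equation (19) permits the fluid velocity to grow, so a different analysis is needed.
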